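# Exact Forecast Elicitation without Verification: Three Agents and Five Tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surrogate scoring rules of Liu, Wang and Chen elicit probabilistic beliefs without ground truth, given one bit of information about the prior. As the numbers of agents and tasks tend to infinity, they are dominantly truthful and recover a strictly proper scoring rule (SPSR) in expectation. We remove both limits. In the same model, we give a mechanism with three agents and five tasks in which truthful reporting is exactly dominant, and strictly so whenever two peers are informative. Both numbers are optimal. With four agents and eighteen tasks, the expected truthful payment can also be made exactly proportional to any given SPSR. With four agents and a finite expected number of tasks, the SPSR itself is recovered exactly for every report. We also prove that a mechanism which scores each report separately cannot be strictly truthful with a bounded number of tasks. This corrects the finite-sample claim originally made for surrogate scoring rules.

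## 1 Introduction

A principal who will learn the outcome of an event can obtain an honest forecast of it by paying with a strictly proper scoring rule (SPSR) [2, 7]. The payment also measures the accuracy of the forecast. Liu, Wang and Chen [12] carried both properties over to information elicitation without verification (IEWV), where the outcome is never observed. Their surrogate scoring rule (SSR) mechanism treats a peer's report as a noisy outcome, estimates its error rates, and corrects the score for them.

The estimates are exact only with infinitely many agents and tasks. With $N$ agents and $M$ tasks, their bound on the score error is $O(1/N+\sqrt{\ln M/M})$, with constants that depend on the unknown instance. Forecasts are continuous, so even a small error can move the best report away from the truth. This leads to the question of this paper:

> *Can probabilistic beliefs be elicited exactly, in dominant strategies, from a fixed number of agents and tasks? If so, how many are needed?*

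We answer both parts. The idea is to stop estimating error rates. Two peers give an unbiased signal, up to an unknown factor, of whether two tasks have *different* outcomes. We score the agent's implied forecasts of such disagreements with a rule whose incentives do not depend on that factor.

Our contributions are the following.

- **Main result (Theorem 5.2).** Three agents and five tasks are necessary and sufficient for exact dominant truthfulness. One bounded payment rule works for all instances and all finite signal spaces. When two peers are informative, every non-truthful strategy is strictly worse, including inversion.
- **Value of information from a fixed number of tasks (Theorem 5.4, Corollary 5.6).** For every SPSR, four agents and eighteen tasks give a dominantly truthful mechanism whose expected truthful payment is proportional to the true score. With more tasks, the factor tends to one exponentially fast while $N$ stays fixed.
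- **Exact recovery (Theorem 5.7).** The identity that [12] obtains as $M,N\to\infty$ holds with four agents and a finite expected number of tasks. Four agents are necessary.
- **A limit of separate scoring (Theorem 5.8).** For any finite $M$ and $N$, a rule that scores each report separately fails to be strictly truthful. This applies to the SSR mechanism.

**Organization.** Related work is discussed next. Sections 2 and 3 give the background and the model. Section 4 solves a stylized problem in which the principal sees which tasks share an outcome. Section 5 treats IEWV, and Section 6 concludes. Appendix A contains the proofs, and Appendix B treats tasks with more than two outcomes.

### 1.1 Related work

The closest work is [12], which builds on learning with noisy labels [14]. We take from it the model, the two design goals, the conversion of forecasts into binary signals, and the use of third-order statistics. Its conference version also asserts strict dominance for large finite $M$ and $N$. Section 5.5 explains why that assertion fails. Later work describes the guarantee as approximate [17].

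Kong and Schoenebeck [11] elicit forecasts in equilibrium when the prior is known. Schoenebeck and Yu [15] allow continuous signals, with approximate guarantees from finitely many tasks. Zheng, Yu and Chen [17] study elicitability, particularly for mechanisms that score reports separately. Our argument that one informative peer is not enough is an instance of their necessary condition.

Peer prediction began with [13], and its multi-task form was developed in [3, 16]. For *categorical* reports, Kong's determinant mutual information (DMI) mechanism [8] and its generalizations [9] are dominantly truthful with finitely many tasks. They do not need conditional independence. However, they pay the same for every relabelling of the reports, so they do not elicit the numerical value of a belief. We borrow from DMI the device of multiplying determinants over disjoint sets of tasks, which turns an unknown factor into a square. Frongillo [5] computes conditional means of such determinants to show that DMI withstands deviations coordinated across tasks.

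Aznag et al. [1] and Kong [10] prove sharp task bounds for two agents with categorical reports. For binary reports the answer is four tasks. Like them, we use the fact that expected payments are polynomials. Our bound of five concerns forecasts and holds for any number of agents. Random numbers of tasks are also used in [1]. Our sequential estimator follows the classical method of matching power series to stopping probabilities [4, 6].

To our knowledge, no earlier mechanism elicits probabilistic beliefs exactly, in dominant strategies and with an unknown prior, from any finite number of tasks.

## 2 Preliminaries

A function $S:[0,1]\times\{0,1\}\to\mathbb R$ is an SPSR if, for every $r\in[0,1]$, the map
$$q\mapsto rS(q,1)+(1-r)S(q,0)$$
has the unique maximizer $q=r$. Then $S(\cdot,1)$ is increasing and $S(\cdot,0)$ is decreasing, so $S$ is bounded. After adding a constant, we assume $S\ge0$.

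Writing $Y=1-2y\in\{\pm1\}$, we have
$$S(q,y)=A(q)+B(q)Y,\qquad A(q)=\frac{S(q,0)+S(q,1)}2\ge0,\qquad B(q)=\frac{S(q,0)-S(q,1)}2. \tag{1}$$

For a vector $u$, let $\hat u=u/\|u\|_2$, with $\hat 0=0$. The spherical scoring rule [7] rests on the inequality
$$\langle \hat u,v\rangle\le\|v\|_2 . \tag{2}$$
Equality holds exactly when $v=0$ or $u$ is a positive multiple of $v$.

## 3 Our model

### 3.1 Model of information structure

We use the model of [12]. There are $N$ agents and $M$ tasks. Task $k$ has an unobserved outcome $y_k\in\{0,1\}$ with prior $p=\Pr[y_k=1]\in(0,1)$. Agent $i$ sees a signal $o_{i,k}$ from a finite set and forms the belief $r_{i,k}=\Pr[y_k=1\mid o_{i,k}]$. Her signal is not independent of the outcome, so her belief takes at least two values. Different agents may have different signal distributions.

**Assumption 1.** The tuples $(y_k,o_{1,k},\dots,o_{N,k})$ are i.i.d. across tasks.

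**Assumption 2.** On each task, the signals are independent given the outcome.

**Assumption 3.** We have $p\neq1/2$, and the principal knows which side of $1/2$ it lies on. We name the outcomes so that $p<1/2$.

**Assumption 4 (consistent strategies).** Agent $i$ fixes a map $\sigma_i$ from beliefs to distributions on $[0,1]$. She draws each report $q_{i,k}$ independently from $\sigma_i(r_{i,k})$.

An *instance* is a distribution satisfying Assumptions 1–3. The principal knows nothing more about it, and may assign any task to any agent. A strategy is *truthful* if $q_{i,k}=r_{i,k}$ almost surely. We usually fix the agent $i$ who is being paid and drop her index. We write $(r,q,y)$ for her belief, her report and the outcome on a generic task.

### 3.2 Mechanism design goals

A mechanism pays each agent a possibly randomized function of all reports. A peer is *informative* if her report on a task is not independent of its outcome.

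**Definition 3.1 (dominant truthfulness).** Let $1\le n\le N-1$. A mechanism is *dominantly truthful with threshold $n$* if, for every instance, every agent and all strategies of her peers:

1. truthful reporting maximizes her expected total payment; and
2. it is the only strategy that does so whenever at least $n$ of her peers are informative.

As in [8, 17], we compare expected total payments. For mechanisms that score each report separately, this agrees with the signal-by-signal comparison in [12].

In [12], strictness is required when the average peer report has conditional means that differ by some $\delta\neq0$. At least $(N-1)|\delta|$ peers are then informative, so any fixed threshold is met in the large-$N$ regime of that paper. For finite $N$, that condition also covers a single informative peer. We will see that no mechanism can handle this case.

**Value of information.** The second goal is that the expected payment should reproduce $\mathbb E[S(q,y)]$, the score the agent would earn if the outcome were observed.

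## 4 Elicitation with unlabelled ground truth

We begin with one agent and five tasks. Suppose the principal observes the disagreement indicators $e_{kl}=\mathbb 1(y_k\ne y_l)$ but not the outcomes. Forecasts $q$ and $q'$ for two tasks imply a probability of disagreement
$$f(q,q')=q(1-q')+q'(1-q).$$

Let $\Pi$ be the set of the 15 unordered pairs $\pi=\{kl,k'l'\}$ of disjoint two-element subsets of $\{1,\dots,5\}$. For $\mathbf q=(q_1,\dots,q_5)$, define $Q(\mathbf q)\in\mathbb R^{\Pi}$ and $e_\pi$ by
$$Q_\pi(\mathbf q)=f(q_k,q_l)\,f(q_{k'},q_{l'}),\qquad e_\pi=e_{kl}\,e_{k'l'} .$$

The *direction* of $Q$ already determines a strategy up to inversion.

**Lemma 4.1.** Suppose that under a consistent strategy, almost surely, either $Q(\mathbf r)=0$ or $Q(\mathbf q)$ is a positive multiple of $Q(\mathbf r)$. Then $q=r$ almost surely, or $q=1-r$ almost surely.

Define the *disagreement score*
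$$T=\sum_{\pi\in\Pi}\hat Q_\pi(\mathbf q)\,e_\pi+\operatorname{sgn}(q_1-q_2)\,\big(e_{\{13,45\}}-e_{\{23,45\}}\big). \tag{3}$$
The first term is a spherical score. The second rules out inversion, using the fact that a task with the rarer outcome is more likely to disagree with task 3.

**Theorem 4.2.** In every instance, truthful reporting is the unique consistent strategy that maximizes $\mathbb E[T]$.

The score is linear in the products $e_\pi$ and has no constant term. It is therefore enough to estimate these products up to a common positive factor.

## 5 Elicitation without verification

### 5.1 Reference signals and their property

To pay agent $i$, the principal draws a *panel*: an ordered list of two or three distinct peers, chosen uniformly at random. Each member $j$ receives an independent uniform cutoff $U_j\in[0,1]$. Her *reference signal* on task $k$ is
$$z_{j,k}=\mathbb 1(q_{j,k}>U_j).$$
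We number the panel members $1,2,3$ and write $\partial_j^{kl}=z_{j,k}-z_{j,l}$.

**Lemma 5.1.** Condition on the panel, its cutoffs, all outcomes, and all signals and reports of agent $i$. Then the $z_{j,k}$ are independent, and $\partial_j^{kl}$ has mean $d_j(y_k-y_l)$. Here $d_j$ depends only on the cutoff and the conditional report distributions of peer $j$. If she is informative, then $d_j\ne0$ with positive probability over $U_j$.

### 5.2 Three agents and five tasks

> **Mechanism 1**
> 1. Collect every agent's reports on five tasks.
> 2. For agent $i$, draw a panel of two peers. For each $\pi=\{kl,k'l'\}$, set
> $$h_\pi=\partial_1^{kl}\,\partial_2^{kl}\,\partial_1^{k'l'}\,\partial_2^{k'l'}.$$
> 3. Pay her the score (3) with each $e_\pi$ replaced by $h_\pi$.

The payment has absolute value at most $\sqrt{15}+2<6$, so adding 6 makes it positive. If $M>5$, one can average over all ordered choices of five tasks without changing the expected payment.

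**Theorem 5.2 (main theorem).** Let $1\le n\le N-1$. An $M$-task mechanism that is dominantly truthful with threshold $n$ exists if and only if $n\ge2$ and $M\ge5$. In particular, Mechanism 1 is dominantly truthful with threshold 2 for every $N\ge3$.

The proof of necessity shows what goes wrong with four tasks. Under any weakly truthful mechanism, there are instances in which an agent loses nothing by computing her posterior from a wrong prior. This remains so even if all her peers know the outcomes and report them.

**Remark.** The first term of (3) does not use Assumption 3. Truthful reporting maximizes it for every realized signal vector, even among deviations coordinated across tasks. The second term uses both the bit about the prior and the consistency of the agent's own strategy.

### 5.3 Recovering an SPSR from a fixed number of tasks

We now turn to the second goal. Let $N\ge4$ and $m=\mathbb E[Y]=1-2p>0$. A *block* consists of six tasks, numbered 1 to 6, together with a fresh panel of three peers. Define
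$$\xi=\big(\partial_1^{31}\partial_2^{31}\partial_3^{34}\big)\big(\partial_1^{52}\partial_2^{52}\partial_3^{56}\big),\qquad 
\eta=\tfrac12\,\partial_1^{34}\partial_2^{34}\,\partial_1^{56}\partial_2^{56}\,\partial_3^{35}\partial_3^{64}.$$
Both lie in $[-1,1]$. Let $\theta=p(1-p)d_1d_2d_3$ and $W=\mathbb E[\theta^2]$, where the expectation is over the panel and its cutoffs. By Lemma 5.1, $W>0$ whenever three peers are informative.

**Lemma 5.3.** Condition on the outcomes of tasks 1 and 2 and on agent $i$'s signals and reports for them. Then $\xi$ has mean $WY_1Y_2$, and $\eta$ has mean $W$.

Multiplying by independent copies of $\xi$, we can give the term $B(q)Y$ in (1) a weight with an odd power of $m$. The term $A(q)$ needs the same weight, but products of these statistics on other tasks supply only even powers. We obtain the missing odd power from the agent's own reports, in such a way that any manipulation can only lower it.

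> **Mechanism 2**
> 1. Form three disjoint blocks $b=0,1,2$, with statistics $\xi_b,\eta_b$.
> 2. Let $q_b,q_b'$ be agent $i$'s reports on the first two tasks of block $b$. Set $x_b=1-2q_b$, $x_b'=1-2q_b'$ and $v_b=\eta_bx_bx_b'$.
> 3. Pay
> $$R=B(q_0)\,\xi_0\xi_1\xi_2+A(q_0)\,\eta_0\Big[\tfrac12x_0'(5\xi_1-3v_1)v_2-\tfrac{15}8(\xi_1-v_1)(\xi_2-v_2)\Big].$$

**Theorem 5.4.** Let $S\ge0$ be any SPSR, and let $\lambda=W^3m^5$. For every instance and strategy profile, Mechanism 2 satisfies
$$\mathbb E[R]\le\lambda\,\mathbb E[S(q,y)],\qquad\text{with equality whenever }\mathbb E[q]=p. \tag{4}$$
It is dominantly truthful with threshold 3.

The equality covers truthful reporting and every other calibrated strategy, such as reporting the posterior from a coarser signal. The factor $\lambda$ does not depend on the agent's own information or strategy.

To remove this factor, we use a sequential estimator.

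**Lemma 5.5.** Let $\zeta_1,\zeta_2,\dots\in[-1,1]$ be i.i.d. with unknown mean $s\ge0$. There are randomized statistics $\Gamma_+$ and $\Gamma_-$, each reading almost surely finitely many terms, with the following properties.

1. $\Gamma_+$ is integrable with mean $\sqrt s$, and $\Gamma_->0$.
2. If $s>0$, then $\Gamma_-$ has mean $1/\sqrt s$ and finite variance.
3. If $s>0$, the number of terms read by either statistic has mean at most $1/s+2$ and an exponentially decaying tail.

**Corollary 5.6.** For every $N\ge4$ and $M\ge18$, there is an $M$-task mechanism that is dominantly truthful with threshold 3 and satisfies (4) with a factor $\lambda_M$ in place of $\lambda$. If three peers are informative, then
$$|\lambda_M-1|\le c_1e^{-c_2M},$$
where $c_1,c_2>0$ depend only on $\lambda$.

### 5.4 Sequential setting

Mechanism 2 may underpay strategies with the wrong mean. If the principal can keep giving tasks to the peers, this restriction disappears.

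> **Mechanism 3**
> 1. Let $q$ be agent $i$'s report on the first task of a block with statistic $\xi$.
> 2. Compute $\Gamma_+$ and $\Gamma_-$ from independent sequences. Each term $\zeta$ is the product of $\eta$ from one fresh block and $\xi$ from another.
> 3. Set $R_0=A(q)\Gamma_++B(q)\xi$ and $R=\Gamma_-R_0$.

**Theorem 5.7.** Let $N\ge4$, and let $S$ be any SPSR.

1. For every instance and strategy profile, $\mathbb E[R_0\mid r,q,y]=Wm\,S(q,y)$. Paying $R_0$ is therefore dominantly truthful with threshold 3.
2. If three peers are informative, then
$$\mathbb E[R\mid r,q,y]=S(q,y),$$
and the expected number of tasks is at most $54+24/(Wm)^2$.
3. No mechanism, with any number of tasks, has expected payment $\mathbb E[S(q,y)]$ for all instances and strategy profiles with two informative peers.

The multiplier $\Gamma_-$ is positive and independent of $R_0$. Given its value, $R$ provides the same incentives as $R_0$, whether or not the peers are informative.

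### 5.5 The limit of scoring reports separately

A score for the report $q_{i,k}$ is *separate* if it depends only on that report, on the peers' reports for all tasks, and on the principal's randomness. The SSR mechanism and Mechanism 3 use separate scores. Mechanisms 1 and 2 do not, and this cannot be avoided.

Consider peers who know the outcomes and report 0 or 1. Peer $j$ reports 1 with probability $a_j$ when $y=0$, and with probability $b_j$ when $y=1$. We call them *$(a,b)$-peers*.

**Theorem 5.8.** Fix $N$, $M$ and a separate score. For Lebesgue-almost every $(p,a,b)\in(0,\frac12)\times[0,1]^{2(N-1)}$, there is a belief $r\in(0,1)$ for which reporting $r$ is not the unique best response to $(a,b)$-peers.

Every $r\in(0,1)$ is a possible belief under some signal distribution with prior $p$. A countable union of null sets is null, so for almost every $(p,a,b)$ no choice of $M$ works for all beliefs.

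This contradicts the strict dominance asserted in the last theorem of Section 5.3 of [12]. The proof there bounds the loss from misreporting below by a multiple of $|q-r|$, whereas strong concavity gives only a multiple of $|q-r|^2$. The asymptotic result of [12] is not affected.

## 6 Concluding remarks

Exact dominant-strategy elicitation of forecasts without verification needs three agents and five tasks, and no more. A fourth agent allows any SPSR to be recovered: proportionally and for calibrated strategies with eighteen tasks, and exactly for all reports with a random number of tasks.

These guarantees concern expected payments. The factors $W$ and $\lambda$ can be very small, so incentives may be weak relative to the noise in the payments. We have not tested the mechanisms empirically, and we do not claim that eighteen tasks is optimal.

# Appendix

## A Missing proofs

### A.1 Proof of Lemma 4.1

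Write $f_{kl}=f(r_k,r_l)$ and $g_{kl}=f(q_k,q_l)$. Note that $f(r,r')>0$ whenever $r\ne r'$.

Suppose that $f_{45}>0$ and that at least one of $f_{12},f_{13}$ is positive. Then $Q(\mathbf r)\neq0$, so almost surely there is $c>0$ with
$$g_{12}g_{45}=c\,f_{12}f_{45},\qquad g_{13}g_{45}=c\,f_{13}f_{45}.$$
Hence $g_{45}>0$, and
$$g_{12}f_{13}=g_{13}f_{12},\qquad f_{12}>0\ \Rightarrow\ g_{12}>0. \tag{5}$$
Both statements are trivial when $f_{12}=f_{13}=0$. The event $f_{45}>0$ has positive probability and is independent of the first three tasks. So (5) holds almost surely.

Let $Z\subseteq[0,1]^2$ be the support of the law of $(r,q)$, and regard $f$ and $g$ as symmetric functions on $Z^2$. By continuity, the identity in (5) holds on all of $Z^3$.

Call $u,u'\in Z$ adjacent if $f(u,u')>0$. Points with different beliefs are adjacent, and there are at least two beliefs. So this graph is connected and every point has a neighbour. By (5), for each $u$ there is a number $\kappa(u)$ with $g(u,\cdot)=\kappa(u)f(u,\cdot)$. By symmetry, adjacent points have the same $\kappa$. Hence $\kappa$ is constant, and it is positive by the implication in (5).

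Put $t=1-2r$ and $x=1-2q$. Since $f(r,r')=(1-tt')/2$, we have shown that
$$1-xx'=\kappa(1-tt')\qquad\text{for any two points }(t,x),(t',x')\text{ of }Z. \tag{6}$$
Choose points $(t_0,x_0)$ and $(t_1,x_1)$ with $t_0\ne t_1$ and $t_1\neq0$. Subtracting the two corresponding cases of (6) gives
$$x(x_1-x_0)=\kappa\,t(t_1-t_0)\qquad\text{on }Z.$$
Taking $(t,x)=(t_1,x_1)$ shows that $x_1\ne x_0$. Thus $x=\gamma t$ on $Z$ for a constant $\gamma$.

Now (6) reads $1-\kappa=(\gamma^2-\kappa)tt'$. The product $tt'$ takes the distinct values $t_0t_1$ and $t_1^2$, so $\gamma^2=\kappa=1$. The cases $\gamma=1$ and $\gamma=-1$ are $q=r$ and $q=1-r$. ∎

### A.2 Proof of Theorem 4.2

Given the agent's signals and reports, the outcomes are independent with means $r_k$. So the first term of (3) has mean $\mathbb E\langle\hat Q(\mathbf q),Q(\mathbf r)\rangle$. By (2), truthful reporting maximizes it. By Lemma 4.1, the only other possible maximizer is inversion.

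For the second term, tasks 3, 4 and 5 are independent of everything on tasks 1 and 2. We have $\mathbb E[e_{45}]=2p(1-p)$, and $\mathbb E[e_{k3}\mid y_k]=p+(1-2p)y_k$ for $k=1,2$. So the second term has mean
$$2p(1-p)(1-2p)\;\mathbb E\big[\operatorname{sgn}(q_1-q_2)(r_1-r_2)\big].$$
The leading factor is positive. The last expectation is at most $\mathbb E|r_1-r_2|$, which is positive and is attained by truthful reporting. Under inversion it equals $-\mathbb E|r_1-r_2|$.

Truthful reporting therefore maximizes both terms, and every other strategy is strictly worse in at least one. ∎

### A.3 Proof of Lemma 5.1

Independence follows from Assumptions 1, 2 and 4. Set
$$d_j(u)=\Pr[q_{j,k}>u\mid y_k=1]-\Pr[q_{j,k}>u\mid y_k=0]$$
and $d_j=d_j(U_j)$. This gives the stated mean. If peer $j$ is informative, then $d_j(u)\ne0$ for some $u\in[0,1)$. By right-continuity, the same holds on an interval. ∎

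### A.4 Proof of Theorem 5.2

**Sufficiency.** The four factors of $h_\pi$ involve disjoint sets of reference signals. Under the conditioning of Lemma 5.1, the mean of $h_\pi$ is therefore
$$(d_1d_2)^2(y_k-y_l)^2(y_{k'}-y_{l'})^2=(d_1d_2)^2e_\pi .$$
The panel and cutoffs are independent of the tasks. So the expected payment is $\mathbb E[(d_1d_2)^2]\cdot\mathbb E[T]$. The first factor is nonnegative, does not depend on the agent's strategy, and is positive when two peers are informative. Theorem 4.2 now gives threshold 2, and hence every larger threshold.

**Necessity of $n\ge2$.** Let $(X,X')$ be binary variables with
$$\Pr[(1,1)]=0.2,\quad\Pr[(1,0)]=0.1,\quad\Pr[(0,1)]=0.2,\quad\Pr[(0,0)]=0.5. \tag{7}$$
Agent $i$ observes $X$. One peer observes and reports $X'$, and all other peers report a constant. Consider two instances.

- In instance I, $y=X$ and $p=0.3$. The agent's belief is $\rho_{\rm I}(X)=X$.
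- In instance II, $y=X'$ and $p=0.4$. Her belief is $\rho_{\rm II}(1)=2/3$ or $\rho_{\rm II}(0)=2/7$.

Both satisfy Assumptions 1–3, and the joint law of her signals and the peers' reports is the same in both. So the expected payment $u(\rho)$ for reporting $\rho(X)$ is the same in both. Weak truthfulness in I gives $u(\rho_{\rm I})\ge u(\rho_{\rm II})$. This contradicts strict truthfulness in II.

**Necessity of $M\ge5$.** A mechanism can ignore tasks, so take $M=4$. Assume only part 1 of Definition 3.1.

*Step 1: uninformative peers.* Against $(a,a)$-peers, the agent's expected payment is a function $u_a(\nu)$ of the law $\nu$ of her report alone. Let $\nu$ and $\nu'$ each have exactly two support points, both in $(0,1/2)$. There is an instance in which her belief has law $\nu$: draw $r\sim\nu$ and then $y\sim\mathrm{Bernoulli}(r)$. In that instance she may ignore her signal and report from $\nu'$. Thus $u_a(\nu)\ge u_a(\nu')$, and by symmetry the two are equal.

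*Step 2: a family of deviations.* Give the agent a binary signal that equals $y$ with probability $2/3$ under either outcome. For $s\in I=(0,1/3)$, let $\sigma_s$ report the posterior computed from prior $s$. Its two reports are $s/(2-s)$ and $2s/(1+s)$, both in $(0,1/2)$. When the prior is $p\in I$, the strategy $\sigma_s$ is truthful exactly when $s=p$.

Conditioning on the outcome vector shows that the expected payment of $\sigma_s$ against $(a,b)$-peers is
$$\sum_{\ell=0}^4\beta_\ell(p)\,F_{s,\ell}(a,b),\qquad \beta_\ell(p)=p^\ell(1-p)^{4-\ell}.$$
Here $F_{s,\ell}$ is the sum of the conditional expected payments over outcome vectors with $\ell$ ones. It does not depend on $p$. It is a polynomial of degree at most $4-\ell$ in each $a_j$ and at most $\ell$ in each $b_j$.

Fix $s_0\in I$ and put $G_{s,\ell}=F_{s,\ell}-F_{s_0,\ell}$. Truthfulness says that
$$\sum_\ell\beta_\ell(p)\,\big(G_{p,\ell}-G_{s,\ell}\big)(a,b)\ge0\qquad\text{for all }s,p\in I\text{ and all }a,b\in[0,1]^{N-1}. \tag{8}$$
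We claim that every $G_{s,\ell}$ is zero. Then every $\sigma_s$ ties with the truth, even when all $a_j=0$ and all $b_j=1$. This rules out every threshold.

*Step 3: the leading term.* Suppose the family $(G_{s,\ell})$ is not identically zero. For $j=1,\dots,N-1$ in turn, do the following:

- let $n_j$ be the largest integer such that $(b_j-a_j)^{n_j}$ divides every member of the current family;
- divide every member by this power and then set $b_j=a_j$.

Each round leaves a family that is not identically zero, and preserves the degree bounds for the later peers. A member with index $\ell$ that is nonzero at the start of round $j$ forces $n_j\le\min(\ell,4-\ell)$. Hence $n_j\le2$, and if $n_j=2$ then only members with $\ell=2$ can be nonzero from that round on.

Call the final family $L_{s,\ell}(a)$, and note that $L_{s_0,\ell}=0$. Fix $a\in(0,1)^{N-1}$ and let
$$L(s,p)=\sum_\ell\beta_\ell(p)L_{s,\ell}(a).$$
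For $j=1,\dots,N-1$ in turn, divide (8) by $|b_j-a_j|^{n_j}$ and let $b_j\to a_j$ with $b_j-a_j$ of sign $\varepsilon_j$. This gives
$$\Big(\prod_j\varepsilon_j^{\,n_j}\Big)\big(L(p,p)-L(s,p)\big)\ge0\qquad\text{for all choices of }\varepsilon_j\in\{\pm1\}. \tag{9}$$

*Step 4: $L(s,p)$ does not depend on $s$.* There are three cases.

- If some $n_j=1$, both signs occur in (9), so $L(s,p)=L(p,p)$.
- If some $n_j=2$, then $L(s,p)=\beta_2(p)L_{s,2}(a)$. Taking all signs positive gives $L_{p,2}(a)\ge L_{s,2}(a)$ for all $s,p\in I$. So $L_{s,2}(a)$ is constant in $s$.
- If all $n_j=0$, then $L(s,p)$ is the gain of $\sigma_s$ over $\sigma_{s_0}$ against $(a,a)$-peers. It is zero by Step 1.

Thus $L(s,p)=L(s_0,p)=0$ for all $s,p\in I$. The $\beta_\ell$ are linearly independent on $I$, so every $L_{s,\ell}$ vanishes on $(0,1)^{N-1}$. This contradicts Step 3 and proves the claim. ∎

### A.5 Proof of Lemma 5.3

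Fix the panel and its cutoffs. No reference signal occurs twice in $\xi$, and none occurs twice in $\eta$. Under the conditioning of Lemma 5.1, we may therefore multiply the means of the factors.

The first bracket of $\xi$ has conditional mean $d_1d_2d_3\,e_{13}(y_3-y_4)$.

- If $y_1=0$, then $e_{13}(y_3-y_4)$ is the indicator of $(y_3,y_4)=(1,0)$.
- If $y_1=1$, it is minus the indicator of $(y_3,y_4)=(0,1)$.

Averaging over $y_3,y_4$ gives $\theta Y_1$. In the same way, and independently, the second bracket gives $\theta Y_2$. So $\xi$ has mean $\theta^2Y_1Y_2$.

The conditional mean of $\eta$ is
$$\tfrac12(d_1d_2d_3)^2\,e_{34}\,e_{56}\,(y_3-y_5)(y_6-y_4).$$
The product of the last four factors is 1 if $(y_3,y_4,y_5,y_6)$ is $(1,0,0,1)$ or $(0,1,1,0)$, and is 0 otherwise. These two vectors have total probability $2p^2(1-p)^2$, so $\eta$ has mean $\theta^2$.

Averaging over the panel and cutoffs finishes the proof. ∎

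### A.6 Proof of Theorem 5.4

Let $\mu=\mathbb E[1-2q]\in[-1,1]$. By Lemma 5.3,
$$\mathbb E[\xi_b]=Wm^2,\qquad\mathbb E[v_b]=W\mu^2,\qquad\mathbb E[B(q_0)\xi_0]=Wm\,\mathbb E[B(q)Y],$$
$$\mathbb E[A(q_0)\eta_0]=W\,\mathbb E[A(q)],\qquad \mathbb E[A(q_0)\eta_0x_0']=W\mu\,\mathbb E[A(q)].$$
The blocks are independent, so
$$\mathbb E[R]=W^3\Big(m^5\,\mathbb E[B(q)Y]+\Big[\tfrac52m^2\mu^3-\tfrac32\mu^5-\tfrac{15}8(m^2-\mu^2)^2\Big]\mathbb E[A(q)]\Big).$$
Direct integration shows that the expression in square brackets equals $m^5-P(\mu)$, where
$$P(\mu)=\frac{15}2\int_\mu^m(m^2-u^2)\,u\,(1+u)\,du .$$
By (1),
$$\mathbb E[R]=\lambda\,\mathbb E[S(q,y)]-W^3P(\mu)\,\mathbb E[A(q)].$$

From the sign of the integrand, $P$ decreases on $[-1,-m]$, increases on $[-m,0]$, decreases on $[0,m]$ and increases on $[m,1]$. Also $P(m)=0$ and $P(-m)=2m^5>0$. Hence $P\ge0$ on $[-1,1]$. Since $A\ge0$, and $\mu=m$ is equivalent to $\mathbb E[q]=p$, we obtain (4).

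Truthful reporting has $\mathbb E[q]=p$ and earns $\lambda\,\mathbb E[S(r,y)]$. Any other strategy earns at most $\lambda\,\mathbb E[S(q,y)]$, and strict properness gives $\mathbb E[S(q,y)]<\mathbb E[S(r,y)]$. Finally, $\lambda\ge0$ always, and $\lambda>0$ when three peers are informative. ∎

### A.7 Proof of Lemma 5.5

Turn each $\zeta$ into a step that is $+1$ with probability $(1+\zeta)/2$ and $-1$ otherwise. The resulting random walk steps up with probability $\rho=(1+s)/2\ge1/2$. It first reaches $+1$ at an almost surely finite time $2J+1$, and
$$\Pr[J=n]=C_n\,\rho^{n+1}(1-\rho)^n=\rho\,C_n4^{-n}(1-s^2)^n, \tag{10}$$
where $C_n=\binom{2n}{n}/(n+1)$. Let $K$ count the further steps up to and including the next up-step. It is geometric with mean $1/\rho\le2$, and is independent of $J$.

Write $(1-u)^{\pm1/4}=\sum_nc_n^\pm u^n$. Then $\sum_n|c_n^+|=2$ and $0<c_n^-\le1$. Define
$$\Gamma_\pm=K\,4^Jc_J^\pm/C_J .$$
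Clearly $\Gamma_->0$. By (10),
$$\mathbb E[\Gamma_\pm]=\sum_nc_n^\pm(1-s^2)^n=s^{\pm1/2}.$$
The series converges absolutely for $\Gamma_+$ when $s\ge0$, and for $\Gamma_-$ when $s>0$.

Now let $s>0$. By (10), $J$ has an exponential tail. Since $4^n/C_n\le(n+1)(2n+1)$, the variance of $\Gamma_-$ is finite. Wald's identity gives $\mathbb E[2J+1]=1/s$. The number of terms read is $2J+1+K$, which proves part 3. ∎

### A.8 Proof of Corollary 5.6

Run Mechanism 2 on eighteen tasks. From the remaining tasks, form terms $\zeta$ by multiplying one $\eta$ and five $\xi$'s taken from six fresh blocks. Each term has mean $W(Wm^2)^5=\lambda^2$.

Let $\Lambda=\Gamma_-$ if its computation ends within the $\lfloor(M-18)/36\rfloor$ available terms, and let $\Lambda=1$ otherwise. Pay $\Lambda R$.

The multiplier is positive, bounded for each $M$, independent of $R$, and unaffected by the agent's reports. So Theorem 5.4 carries over with $\lambda_M=\lambda\,\mathbb E[\Lambda]$.

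Suppose $\lambda>0$. Extend the sequence of terms indefinitely, and let $E$ be the event that the computation does not end in time. By Cauchy–Schwarz,
$$|\lambda_M-1|=\lambda\,\big|\mathbb E[(1-\Gamma_-)\mathbb 1_E]\big|\le\lambda\,\mathbb E[(1-\Gamma_-)^2]^{1/2}\,\Pr[E]^{1/2}.$$
By Lemma 5.5 this decays exponentially in $M$. The law of the walk depends only on $\lambda$, and so do the constants. ∎

### A.9 Proof of Theorem 5.7

The terms $\zeta$ have mean $(Wm)^2$, so $\mathbb E[\Gamma_+]=Wm$. Averaging over $Y_2$ in Lemma 5.3 gives $\mathbb E[\xi\mid r,q,y]=WmY$. Part 1 follows from (1) and strict properness.

If $W>0$, the independent factor $\Gamma_-$ has mean $1/(Wm)$, which gives the identity in part 2. Each term $\zeta$ uses twelve tasks. So the expected number of tasks is at most $6+2\cdot12\,\big((Wm)^{-2}+2\big)$.

For part 3, let two peers observe and report the variables $X$ and $X'$ of (7), and let all other peers report a constant. Let agent $i$ always report a fixed $q$ with $S(q,0)\ne S(q,1)$. The reports have the same joint law whether $y=X$ or $y=X'$, so her expected payment is the same in both cases. But the priors are $0.3$ and $0.4$, so the two values of $\mathbb E[S(q,y)]$ differ. ∎

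### A.10 Proof of Theorem 5.8

Write $\omega=(p,a,b)$ and $\bar\omega=(1-p,b,a)$. Let $F_y(q;\omega)$ be the expected score of report $q$ given that its task has outcome $y$. This is defined for all $p\in[0,1]$. As a function of $\omega$, it lies in the finite-dimensional space $\mathcal P$ of polynomials of degree at most $M$ in each variable. Exchanging the names of the two outcomes does not change the peers' reports, so
$$F_y(q;\bar\omega)=F_{1-y}(q;\omega). \tag{11}$$
An agent with belief $r$ expects the score $rF_1(q;\omega)+(1-r)F_0(q;\omega)$.

Let $\Omega$ be the set of $\omega$ with $p<1/2$ at which truthful reporting is uniquely best for every $r\in(0,1)$. Zero sets of nonzero polynomials are null, so it suffices to show that some nonzero member of $\mathcal P$ vanishes on $\Omega$.

Suppose not. Then $\|H\|=\sup_\Omega|H|$ is a norm on $\mathcal P$. The linear map $H\mapsto\bar H$, where $\bar H(\omega)=H(\bar\omega)$, has a finite operator norm $K$. Fix $0<\varepsilon<1/(4+4K)$, and put
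$$\Delta_y=F_y(\tfrac34+\varepsilon;\cdot)-F_y(\tfrac34;\cdot),\qquad H=\tfrac34\Delta_1+\tfrac14\Delta_0,\qquad D=\Delta_1-\Delta_0 .$$
Strict truthfulness at the beliefs $\frac34$ and $\frac34+\varepsilon$ gives $H<0<H+\varepsilon D$ on $\Omega$. Hence $\|D\|>0$ and $\|H\|\le\varepsilon\|D\|$.

By (11), $H-\bar H=D/2$. Therefore
$$\tfrac12\|D\|\le(1+K)\|H\|\le(1+K)\,\varepsilon\,\|D\|<\tfrac14\|D\|,$$
a contradiction. ∎

## B Multi-outcome tasks

Suppose each task has $C\ge2$ outcomes, so that beliefs and reports are probability vectors in $\mathbb R^C$. We keep Assumptions 1, 2 and 4. The principal knows nothing about the prior. Let $E_j$ be the matrix whose $c$-th column is $\mathbb E[q_{j,k}\mid y_k=c]$.

Use $2C+1$ tasks and a random panel of two peers. For a set $I$ of $C$ tasks, let
$$h_I=\det[q_{1,k}]_{k\in I}\cdot\det[q_{2,k}]_{k\in I},$$
computed from the two peers' reports. For each unordered pair of disjoint such sets $I,J$, let
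$$Q_{IJ}(\mathbf q)=\operatorname{per}[q_k]_{k\in I}\cdot\operatorname{per}[q_k]_{k\in J},$$
computed from agent $i$'s reports, where $\operatorname{per}$ is the permanent. Pay her $\sum_{\{I,J\}}\hat Q_{IJ}(\mathbf q)\,h_Ih_J$.

**Theorem B.1.** For $N\ge3$, truthful reporting maximizes the expected payment in every instance and against all consistent peer strategies. Suppose also that two peers have invertible $E_j$, and that the agent's possible beliefs have positive entries and span $\mathbb R^C$. Then the maximizers are exactly the strategies that report the true belief after one fixed permutation of the outcomes.

*Proof.* Given the outcomes, the columns of the two determinants in $h_I$ are independent. By multilinearity, $h_I$ has conditional mean $\det E_1\det E_2$ if the outcomes in $I$ are all distinct, and 0 otherwise. Given the agent's signals, these outcomes are distinct with probability $\operatorname{per}[r_k]_{k\in I}$. So the expected payment is
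$$\mathbb E\big[(\det E_1\det E_2)^2\big]\cdot\mathbb E\langle\hat Q(\mathbf q),Q(\mathbf r)\rangle .$$
By (2), truthful reporting is optimal. Fixed permutations are also optimal, since they preserve permanents.

Now take a maximizer under the additional hypotheses. Every coordinate of $Q(\mathbf r)$ is positive, so $Q(\mathbf q)$ is almost surely a positive multiple of it. Compare the coordinates $\{I,J\}$ and $\{I',J\}$, where $I'$ replaces one task of $I$ by the unused task. This shows that the ratio
$$\operatorname{per}[q_k]_{k\in I}\big/\operatorname{per}[r_k]_{k\in I}$$
is almost surely positive and unchanged by the replacement. By continuity, it is unchanged by any one replacement within the support $Z$ of $(r,q)$. Replacing one point at a time, we find a constant $\kappa>0$ with
$$\operatorname{per}(q_1,\dots,q_C)=\kappa\operatorname{per}(r_1,\dots,r_C)\qquad\text{on }Z^C. \tag{12}$$

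Suppose $\sum_a\gamma_aq^{(a)}=0$ for finitely many points $(r^{(a)},q^{(a)})\in Z$, and let $v=\sum_a\gamma_ar^{(a)}$. By (12), $\operatorname{per}(v,r_2,\dots,r_C)=0$ for all beliefs $r_2,\dots,r_C$. The beliefs span $\mathbb R^C$, so this holds for arbitrary vectors in their place. Choosing standard basis vectors gives $v=0$.

Hence $r=Lq$ on $Z$ for a well-defined linear map $L$ on the span of the reports. The map is onto $\mathbb R^C$, so the reports span $\mathbb R^C$ and $L$ is invertible. Extending (12) multilinearly and taking all arguments equal gives
$$\prod_cv_c=\kappa\prod_c(Lv)_c\qquad\text{for all }v\in\mathbb R^C.$$
By unique factorization of polynomials, $L$ has exactly one nonzero entry in each row and each column. It preserves coordinate sums on a spanning set, so each of its columns sums to one. Thus $L$ is a permutation matrix. ∎
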